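\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SE}{S^{EE}}
\newcommand{\proofit}{\par\noindent\textit{proof:} }

\begin{document}
\begin{frontmatter}

\title{Wave packets fix the entanglement entropy of multiparticle production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas for the momentum entanglement of inelastic scattering contain an infinite volume or an undetermined resolution. We remove this ambiguity for collisions of wave packets of size $L$ that produce three or more massive particles, assuming H\"older continuous amplitudes. For every division of the species into two groups, we obtain the von Neumann entropy up to terms that vanish as $L\to\infty$. A single particle contributes $3\log L$ and a cluster entangled with another cluster contributes $4\log L$, with explicit constants. The result gives a finite Sackur-Tetrode equation for inelastic electron-proton scattering, whose volume depends on the scattering angle. It also gives the entropy of multiparticle sectors, which no formula in terms of cross sections can reproduce. Lastly, when at least two other particles go unobserved, the mutual information of two outgoing particles grows as $2\log L$ while their entanglement of formation stays bounded.
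\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

Entanglement is now a collider observable, as the measurement of top quark spins by ATLAS has shown \cite{atlas}. Momenta can hold far more entanglement than spins, but for plane waves their von Neumann entropy is infinite. For example, Shivashankara and Sprague \cite{SS} derive a Sackur-Tetrode equation for the electron in $e^-p\to e^-X$. It contains $\log V$, where $V=(2\pi\hbar)^3\delta^3(0)$ is left unregularized.

Later work on multiparticle states keeps a regulator of this kind. In \cite{sou}, the density matrix of a group of decay products is written as a mixture over their invariant mass, and the entropy depends on the volume and duration of a box. The closest work to ours is by Zheng and Gu \cite{ZG}. For plane waves, they split the density matrix of one species into zero-, one- and multiparticle blocks, and express the one-particle entropy through a cross section and a free resolution $\Delta\Phi$. They leave open the multiparticle entropy, the extension to groups of species, and whether wave packets can supply the resolution. Two-body final states are treated with a volume regularization in \cite{PS}. Low and Yin \cite{LY} use wave packets for such states and find the R\'enyi and Tsallis entropies of integer order $n\ge2$.

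In section \ref{main}, we answer these three questions of \cite{ZG} for final states of three or more particles. The main result is item (\ref{vi}), which gives the entropy of any group of species with no free parameter. Its volumes are those of the space-time region where the packets overlap. This overlap is familiar as the luminosity density \cite{kotkin}. Source volumes also enter semiclassical entropy estimates for heavy ion collisions \cite{source}, and a localization volume replaces $V$ in the two-body decays of \cite{lello}. Our proof adapts the moment method for Szeg\H{o} limit theorems \cite{KMS}. Moments do not control the logarithm at small eigenvalues, so we also bound the tail of the spectrum.

In section \ref{cluster}, the entropy of a cluster is shown to depend on the phase of the amplitude. In section \ref{sackur}, we find the volume in the Sackur-Tetrode equation of \cite{SS}, in closed form for Gaussian packets. In section \ref{mutual}, we show that the divergent mutual information between two observed particles is not entanglement between them.

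\section{Wave packets determine the final density matrix and its entropy}\label{main}

Set $\hbar=c=1$ and use natural logarithms. Write $\SE(\rho)=-\Tr\rho\log\rho$, and $h(p)=-\int p\log p$ for a probability density $p$. There are finitely many stable species, all massive.

The incoming particles $j=1,2$ have definite spin states, central four-momenta $p_j$ and collinear velocities $\vec v_1\neq\vec v_2$. Put $P=p_1+p_2$ and $u=|\vec v_1-\vec v_2|$. The normalized initial state $|i\ra$ is a product of packets proportional to
\begin{equation}
\phi_j\big(L(\vec p-\vec p_j)\big)\,\chi(\vec p-\vec p_j).
\end{equation}
Here $\phi_j$ is any Schwartz function with $\int|\phi_j|^2d^3\xi/(2\pi)^3=1$. The smooth cutoff $\chi$ equals one near the origin and has a small fixed support. The plane wave limit is $L\to\infty$.

Let $f_j(\vec y)=\int e^{i\vec\xi\cdot\vec y}\phi_j(\vec\xi)\,d^3\xi/(2\pi)^3$ be the position profile in units of $L$. For $x=(t,\vec x)$, define
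\begin{equation}\label{fg}
f(x)=\Lambda^{-1/2}f_1(\vec x-\vec v_1t)\,f_2(\vec x-\vec v_2t),\qquad
g(q)=\int d^4x\,e^{iq\cdot x}f(x).
\end{equation}
We assume the packets overlap, and choose $\Lambda>0$ so that $w=|f|^2$ integrates to one. Both $f$ and $g$ are Schwartz functions because $u\ne0$. The density $w$ describes where and when the collision occurs. A particle leaving with velocity $\vec v$ records only the line through that point. This gives a second density and two volumes,
\begin{equation}\label{volumes}
w_{\vec v}(\vec y)=\int dt\,w(t,\vec y+\vec vt),\qquad
\Omega=L^4e^{h(w)},\qquad V(\vec v)=L^3e^{h(w_{\vec v})}.
\end{equation}

Select any set of channels with three or more particles and total cross section $\sigma>0$. We condition on an event in this set until item (\ref{vii}). With $S=1+i\mathcal T$, let $\mathcal M$ be the Feynman amplitude, set to zero in the other channels. Our only dynamical assumption is the following.

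\medskip
\noindent(H) \textit{In each selected channel, for incoming momenta near $p_1,p_2$, the amplitude is H\"older continuous in all three-momenta with some exponent $\theta\in(0,1]$.}
\medskip

\noindent This allows threshold cusps and resonances of nonzero width. No expansion in a coupling is made.

Divide the species into groups $A$ and $B$. A final configuration is $k=(a,b)$, with total four-momenta $P_a$, $P_b$ and $K=P_a+P_b$. The measure $d\Pi$ is the product of the factors $d^3k/(2\pi)^32E$, summed over channels and spins with the usual symmetry factors. The phase space at total momentum $Q$ is $d\Phi(Q)=(2\pi)^4\delta^4(Q-K)\,d\Pi$, and likewise for each group. Energies are bounded, so only finitely many channels occur and all momenta may be restricted to compact sets. We sort the channels into classes $c$, with cross sections $\sigma_c$ and dimensions $d$.
\begin{itemize}
\item \emph{Empty}, $d=0$. One side has no particle. There is one class for each side.
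\item \emph{Single}, $d=3$. One side has exactly one particle. There is one class for each side and mass.
\item \emph{Cluster}, $d=4$. Both sides have at least two particles. All multiplicities form one class.
\end{itemize}
Below, $C$ denotes constants independent of $L$, and $N$ is as large as we like.

\begin{enumerate}[$(i)$]

\item\label{i} \textit{For two or more particles, the integral of a $\theta$-H\"older function against $d\Phi(Q)$ is bounded and $\theta/2$-H\"older in $Q$ on bounded sets. In particular, $d\Phi(Q)$ is weakly continuous in $Q$.}

\proofit For two particles of masses $\mu,\mu'$, we have $d\Phi=\Phi_2(Q)\,d\hat n$. Here $d\hat n$ is the normalized measure on directions in the rest frame, and
\[
\Phi_2(Q)=\frac{\sqrt{[Q^2-(\mu+\mu')^2][Q^2-(\mu-\mu')^2]}}{8\pi Q^2}
\]
above threshold, with $\Phi_2=0$ otherwise. The function $\Phi_2$ is $1/2$-H\"older and vanishes at threshold. At fixed $\hat n$, the two momenta are $1/2$-H\"older in $Q$ above threshold. This proves the two-particle case. For more particles, apply it at $Q-k_3-k_4-\cdots$ and integrate over the remaining momenta, which are bounded. Weak continuity follows because H\"older functions are dense among continuous ones.

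\item\label{ii} \textit{Write the selected part of $\mathcal T|i\ra$ as $\sqrt{\mathcal L}\,\psi$, where $\mathcal L=u\Lambda/L^2$. Let $F(k)=\mathcal M(p_1,p_2;k)/\sqrt{4E_1E_2u}$, extended as a H\"older function to $K\neq P$. Then}
\begin{equation}\label{psi}
\psi(k)=L^2\,G_L\big(k,L(K-P)\big).
\end{equation}
\textit{For $k,k'$ with the same discrete labels and $|q-q'|\le1$,}
\begin{align}
|G_L(k,q)|&\le C(1+|q|)^{-N},\label{G1}\\
|G_L(k,q)-G_L(k',q')|&\le C\big(|k-k'|+|q-q'|\big)^\theta(1+|q|)^{-N},\label{G2}\\
|G_L(k,q)-F(k)g(q)|&\le CL^{-\theta}(1+|q|)^{-N}.\label{G3}
\end{align}
\textit{The part $\psi_c$ in class $c$ has $\|\psi_c\|^2=\sigma_c+O(L^{-\theta/2})$.}

\proofit Eqns. (\ref{psi})--(\ref{G3}) are derived in \ref{app}. They give
\[
\|\psi_c\|^2=\int\frac{d^4q}{(2\pi)^4}\,|g(q)|^2\int_c d\Phi(P+q/L)\,|F|^2+O(L^{-\theta}).
\]
Now use item (\ref{i}), $\int|g|^2d^4q/(2\pi)^4=1$ and $\sigma_c=\int_c d\Phi(P)|F|^2$.

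The probability of a selected event is thus $\mathcal L\sigma$ to leading order. The finite area $1/\mathcal L$ takes the place of $V/(\upsilon T)$ in \cite{SS}. We regard $\psi(a,b)$ as an integral kernel, so the density matrix of $A$ is $\rho_A=\psi\psi^\dagger/\|\psi\|^2$. Exchanging $A$ and $B$ does not change its nonzero eigenvalues.

\item\label{iii} \textit{There is a $\gamma\in(0,1]$ such that the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $\psi_c\psi_c^\dagger$ obey}
\begin{equation}\label{tail}
\lambda_1\le CL^{-d},\qquad \tau(n)\equiv\sum_{i>n}\lambda_i\le C\,(L^d/n)^\gamma\quad(n\ge1).
\end{equation}

\proofit An empty class has rank one. In a single class, take $A$ to be the side with one particle. By item (\ref{i}), the integral of $(1+L|K-P|)^{-N}$ over a side with two or more particles is at most $CL^{-4}$. Over one particle it is at most $CL^{-3}$. The Schur test and eqn. (\ref{G1}) give
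\[
\lambda_1\le\Big(\sup_a\int d\Pi_B|\psi_c|\Big)\Big(\sup_b\int d\Pi_A|\psi_c|\Big)\le C\,L^{2-4}L^{2-d}.
\]

For the tail, fix $0<\delta\le1/3$ and cut the configurations of $A$ into cells, keeping different discrete labels apart. For $d=3$, use cubes of side $\delta/L$. For $d=4$, intersect cubes of side $\delta$ in all the three-momenta with cubes of side $\delta/L$ in $P_a$. There are at most $CL^d\delta^{-\nu}$ cells, for a fixed $\nu\ge3$. Averaging $\psi_c(\cdot,b)$ over each cell gives a kernel of at most this rank. By eqn. (\ref{G2}) and item (\ref{i}), its squared distance from $\psi_c$ is at most
\[
C\delta^{2\theta}L^4\int d\Pi\,(1+L|K-P|)^{-2N}\le C\delta^{2\theta}.
\]
Since $\tau(n)$ is the least squared error of a rank $n$ approximation, we may take $\gamma=2\theta/\nu$. For $n\le CL^d$ the bound is trivial.

\item\label{iv} \textit{Let $\lambda,\lambda'$ be decreasing nonnegative lists with sums at most one and tails $\tau(n)\le C(D/n)^\gamma$, where $D\ge1$. Put $\eta(z)=-z\log z$. If $\sum_i|\lambda_i-\lambda_i'|\le\epsilon\le1/4$, then}
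\[
\Big|\sum_i\eta(\lambda_i)-\sum_i\eta(\lambda_i')\Big|\le C'\epsilon\log(D/\epsilon),
\]
\textit{where $C'$ depends only on $C$ and $\gamma$.}

\proofit Take $n=\lceil D\epsilon^{-1/\gamma}\rceil$. As in Fannes' inequality \cite{fannes}, the bound $|\eta(z)-\eta(z')|\le\eta(|z-z'|)$ and concavity show that the first $n$ terms differ by at most $\epsilon\log(n/\epsilon)$. For the rest, use $0\le\eta(\lambda_i)\le2\lambda_i\log i+i^{-2}$. Summation by parts gives
\[
\sum_{i>n}\eta(\lambda_i)\le2\tau(n)\log(n+1)+2\sum_{j>n}\frac{\tau(j)}{j}+\frac1n
\le2C\epsilon\Big(\log(n+1)+\frac1\gamma\Big)+\epsilon .
\]
The same holds for $\lambda'$.

\item\label{v} \textit{Consider a single or cluster class with $\sigma_c>0$. Let $Q$ be the momentum of the single particle, or $P_a$ for a cluster. Regard $F$ at fixed $Q$ and $K=P$ as an operator $F_Q$ from the recoiling side to the side carrying $Q$, with the measure $d\Phi$ on each multiparticle side. Define}
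\begin{equation}\label{rhoQ}
\wp(Q)=\frac1{\sigma_c}\frac{d\sigma_c}{d^dQ},\qquad
\rho_Q=\frac{F_QF_Q^\dagger}{\Tr F_QF_Q^\dagger},
\end{equation}
\textit{where $d^3Q$ refers to the spatial components. Let $\la\cdot\ra$ be the average over $\wp$. The entanglement entropy of the normalized state $\psi_c$ is $S_c+o(1)$, where}
\begin{align}
S_c&=\Big\la\log\frac{V(\vec v)}{(2\pi)^3}\Big\ra+h(\wp)+\big\la\SE(\rho_Q)\big\ra
&&(d=3,\ \ \vec v=\vec Q/Q^0),\label{S3}\\
S_c&=\log\frac{\Omega}{(2\pi)^4}+h(\wp)+\big\la\SE(\rho_Q)\big\ra
&&(d=4).\label{S4}
\end{align}
\textit{All terms are finite.}

\proofit Take $A$ to be the side carrying $Q$. Put $w_Q=w_{\vec v}$ for $d=3$ and $w_Q=w$ for $d=4$. We first find the moments
\[
\Tr(\psi_c\psi_c^\dagger)^r=\int\prod_{i=1}^r d\Pi(a_i)\,d\Pi(b_i)\;\psi_c(a_i,b_i)\,\psi_c(a_{i+1},b_i)^*,\qquad a_{r+1}=a_1 .
\]
Write $P_{a_i}=Q+\alpha_i/L$, with $\alpha_1=0$, and $P_{b_i}=P-Q+\beta_i/L$. On a multiparticle side, use $d\Pi=d^4Q'\,d\Phi(Q')/(2\pi)^4$. For $d=3$, only $\vec\alpha_i$ is integrated, and $\alpha_i^0\to\vec v\cdot\vec\alpha_i$. The kernels give a factor $L^{4r}$ and the measures give $L^{-4r-d(r-1)}$.

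The second arguments of $G_L$ are $\alpha_i+\beta_i$ and $\alpha_{i+1}+\beta_i$. Every shift is an alternating sum of these. By eqn. (\ref{G1}) and item (\ref{i}), the integral over the $d\Phi$ measures is therefore bounded by $C(1+|\alpha|+|\beta|)^{-N}$. At fixed $Q,\alpha,\beta$, it converges by eqn. (\ref{G3}) and weak continuity. Since $Q$ is bounded, dominated convergence applies.

In the limit, the factors of $F$ and $g$ separate. The former give $\Tr(F_QF_Q^\dagger)^r$, with an extra $(2Q^0)^{-r}$ for $d=3$. In both cases this equals $[(2\pi)^d\sigma_c\wp(Q)]^r\Tr\rho_Q^r$. For the latter, Plancherel's theorem gives
\[
\int\frac{d^4\beta}{(2\pi)^4}\,g(\alpha+\beta)\,g(\alpha'+\beta)^*=\int d^4x\,e^{i(\alpha-\alpha')\cdot x}w(x).
\]
This is the Fourier transform of $w_Q$. For $d=3$, the phase depends on $x$ only through $\vec x-\vec vt$. The remaining $\alpha$ integrals are an $r$-fold convolution at the origin, which equals $\int w_Q^r$. Let $\lambda_i$ now be the eigenvalues of $\psi_c\psi_c^\dagger/\|\psi_c\|^2$. We have shown that
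\begin{equation}\label{moments}
\sum_i\lambda_i\,(L^d\lambda_i)^{r-1}\longrightarrow
\int d^dQ\,\wp\,\big[(2\pi)^d\wp\big]^{r-1}\,\Tr\rho_Q^r\int w_Q^r=\mathbb E\,Z^{r-1},
\end{equation}
where
\begin{equation}\label{Z}
Z=(2\pi)^d\,\wp(Q)\,\kappa\,w_Q(X).
\end{equation}
Here $Q$ has density $\wp$. Given $Q$, an eigenvalue $\kappa$ of $\rho_Q$ is chosen with probability $\kappa$, and $X$ independently has density $w_Q$.

Let $m_L$ be the probability measure with weight $\lambda_i$ at $L^d\lambda_i$. By item (\ref{iii}), all the $m_L$ live in one bounded interval. Eqn. (\ref{moments}) thus shows that $m_L$ converges weakly to the law of $Z$. For $0<\epsilon\le1$, choose $n=\lceil L^d\epsilon^{-1/2}\rceil$. Then
\[
m_L([0,\epsilon])\le n\epsilon L^{-d}+\tau(n)\le C\epsilon^{\gamma/2}.
\]
Hence $\log z$ is uniformly integrable, and
\[
\sum_i\eta(\lambda_i)-d\log L=-\int\log z\,dm_L(z)\longrightarrow-\mathbb E\log Z .
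\]
The limit is finite. The density $\wp$ is bounded with compact support. The densities $w_Q$ are bounded and decay rapidly, uniformly in $Q$. So $h(\wp)$ and $\la h(w_Q)\ra$ are finite, and then $\la\SE(\rho_Q)\ra$ is finite too. Expanding the logarithm of eqn. (\ref{Z}) gives eqns. (\ref{S3}) and (\ref{S4}).

\item\label{vi} \textit{(Main result.) Assume (H). For every division of the species into $A$ and $B$, as $L\to\infty$,}
\begin{equation}\label{total}
\boxed{\;\SE(\rho_A)=-\sum_c\frac{\sigma_c}{\sigma}\log\frac{\sigma_c}{\sigma}+\sum_c\frac{\sigma_c}{\sigma}\,S_c+o(1).\;}
\end{equation}
\textit{The sums run over classes with $\sigma_c>0$. Here $S_c=0$ for an empty class, and $S_c$ is given by eqn. (\ref{S3}) or (\ref{S4}) otherwise.}

\proofit For wave packets, $\rho_A$ need not be block diagonal, because a one-particle mass shell can lie inside a multiparticle continuum. We show that the overlap does not affect the entropy.

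For an empty or single class, let $\Sigma_c$ be the possible momenta of its empty or single side. This is $\{0\}$ or a compact part of a mass shell. On the opposite side, let $R_c$ project onto states of two or more particles whose total momentum is within $L^{-1/2}$ of $P-\Sigma_c$. For large $L$, the projectors acting on the same side are mutually orthogonal. Put $\psi_c'=R_c\psi_c$. For the cluster class, obtain $\psi_c'$ by projecting out all the $R_c$ on both sides. The $\psi_c'$ then have mutually orthogonal supports in $A$ and in $B$.

In an empty or single class, the discarded part has $L|K-P|>L^{1/2}$, so eqn. (\ref{G1}) bounds its squared norm by $CL^{-1}$. In the cluster class, item (\ref{i}) and eqn. (\ref{G1}) show that $P_a$ and $P_b$ have bounded densities under $|\psi_c|^2$. The discarded momenta fill a four-volume $O(L^{-1/2})$. Hence $\|\psi_c-\psi_c'\|\le CL^{-1/4}$ in every class.

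Mirsky's inequality \cite{mirsky} states that the ordered singular values of two kernels differ in $\ell^2$ by at most their Hilbert-Schmidt distance. Apply it to $\psi$ and $\sum_c\psi_c'$, and to $\bigoplus_c\psi_c'$ and $\bigoplus_c\psi_c$. The two primed operators have the same nonzero singular values. Thus the normalized Schmidt spectra of $\psi$ and $\bigoplus_c\psi_c$ differ by $O(L^{-1/4})$ in $\ell^1$. Adding the low rank approximations of item (\ref{iii}) shows that both obey the tail bound with $D=L^4$. By item (\ref{iv}), their entropies differ by $O(L^{-1/4}\log L)$.

The entropy of the direct sum is the Shannon entropy of the weights $\|\psi_c\|^2/\|\psi\|^2$ plus the weighted entropies of item (\ref{v}). These weights are $\sigma_c/\sigma+O(L^{-\theta/2})$, and each entropy is $O(\log L)$. A class with $\sigma_c=0$ contributes $o(1)$, by item (\ref{iv}) with $\lambda'=0$. This proves eqn. (\ref{total}).

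\item\label{vii} \textit{Unitarity restores the branch in which $A$ is not produced. Suppose $A$ contains neither incoming species, and every open channel containing $A$ has at least three particles. Select these channels, and put $p=\mathcal L\|\psi\|^2=\mathcal L\sigma\,[1+O(L^{-\theta/2})]$. The entropy of $A$ in the whole state $S|i\ra$ is}
\[
-(1-p)\log(1-p)-p\log p+p\,\SE(\rho_A),
\]
\textit{with $\SE(\rho_A)$ given by eqn. (\ref{total}).}

\proofit Write $S|i\ra=|0\ra_A|b_0\ra_B+i\sqrt{\mathcal L}\,\psi$. Unitarity gives $\la b_0|b_0\ra=1-p$. The cutoff $\chi$ confines the total energy to a window narrower than the lightest mass. In the first term $B$ carries all of this energy, and in the second it carries less by at least that mass. The two terms are therefore orthogonal on both sides.

An example is the group of all pions in electron-proton scattering, neglecting radiation. No assumption on the elastic amplitude is needed.
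\end{enumerate}

\section{The density matrix of a cluster depends on phases}\label{cluster}

When $A$ is one species and $B$ also contains several particles, eqn. (\ref{S4}) is the multiparticle entropy left open in \cite{ZG}. For a single particle, $\rho_Q$ is only a matrix of discrete labels. For a cluster, it also acts on the relative momenta and mixes different multiplicities.

Consider four distinct scalars, two in $A$ and two in $B$. If the amplitude is constant, $F_Q$ has rank one and $\SE(\rho_Q)=0$. Let the masses tend to zero after $L\to\infty$, so that $\Phi_2\to1/8\pi$. Then $\wp$ becomes uniform on the double cone between $0$ and $P$. Its four-volume is $\pi s^2/24$, where $s=P^2$, and eqn. (\ref{S4}) becomes
\begin{equation}
S_c=\log\frac{\Omega\,s^2}{384\pi^3}.
\end{equation}

Now keep the masses fixed, and take any amplitude obeying (H) in this channel.

\medskip
\noindent\textit{There are amplitudes with the same fully differential cross section for which $S_c-\log\Omega$ is arbitrarily large.}

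\proofit Multiply $\mathcal M$ by $e^{i\zeta k_a\cdot k_b}$, where $k_a$ and $k_b$ are the momenta of one chosen particle on each side. This preserves (H), $|\mathcal M|$ and $\wp$. The purity $\Tr\rho_Q^2$ becomes an integral over four directions of a fixed bounded function times
\[
\exp\big[i\zeta\,(k_a-k_a')\cdot(k_b-k_b')\big].
\]
Above both thresholds, the two differences span the hyperplanes orthogonal to $Q$ and to $P-Q$. The exponent is therefore a nonconstant real analytic function of the directions, and its distribution has a density. The Riemann-Lebesgue lemma gives $\Tr\rho_Q^2\to0$ as $\zeta\to\infty$. Since $\SE(\rho_Q)\ge-\log\Tr\rho_Q^2$, Fatou's lemma gives $\la\SE(\rho_Q)\ra\to\infty$.
\medskip

Unitarity does not exclude these amplitudes. Let $U$ multiply this channel by the phase and leave the other channels alone. Then $USU^\dagger$ is unitary and Poincar\'e invariant, and every two-particle collision has the same differential cross sections as under $S$. We make no claim about its analyticity or crossing properties.

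\section{A finite Sackur-Tetrode equation for electron-proton scattering}\label{sackur}

Take $e^-p\to e^-X$ with one-photon exchange, where $X$ is any state of two or more hadrons. Let $\sigma_{in}$ be the inclusive cross section. The photon's virtuality is bounded away from zero, since zero virtuality would leave the massive electron's momentum unchanged and force $X$ to have the proton's mass. Hence (H) is an assumption on the hadronic matrix elements alone.

As in \cite{SS}, we want the entropy $S_k$ of the electron's momentum for unpolarized beams. Purify the initial spins by reference spins. Assign these and the final electron's spin, in the canonical basis, to $B$. None of the proofs depend on which side holds a discrete label. There is one single class and $\rho_Q=1$. Restoring $\hbar$ in eqn. (\ref{S3}) gives
\begin{equation}\label{ST}
S_k=-\log(2\pi\hbar)^3+\big\la\log V(\vec v)\big\ra
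-\int d^3k\,\frac1{\sigma_{in}}\frac{d\sigma_{in}}{d^3k}\log\Big(\frac1{\sigma_{in}}\frac{d\sigma_{in}}{d^3k}\Big)+o(1).
\end{equation}
This proves the form of $S_k$ proposed in \cite{SS} and determines its volume. The infinite $V$ is replaced by the geometric mean of $V(\vec v)$ over the measured spectrum. Likewise, the resolution in \cite{ZG} is $\Delta\Phi=(2\pi\hbar)^3/V(\vec v)$ whenever the recoiling system has two or more particles.

For Gaussian packets, let $\ell_j\propto L$ be the standard deviation in position along each axis. Put $\ell_\perp^2=\ell_1^2\ell_2^2/(\ell_1^2+\ell_2^2)$. An impact parameter only shifts the center of $w$. In physical units, the collision density is proportional to
\[
\exp\Big(-\frac{|\vec x-\vec v_1t|^2}{2\ell_1^2}-\frac{|\vec x-\vec v_2t|^2}{2\ell_2^2}\Big).
\]
Its covariance has determinant $\ell_\perp^4\ell_1^2\ell_2^2/u^2$. At fixed $\vec y=\vec x-\vec vt$, the inverse variance of $t$ is $\sum_j|\vec v-\vec v_j|^2/\ell_j^2$. The entropy of $\vec y$ is the joint entropy minus the conditional entropy of $t$. Therefore,
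\begin{equation}\label{gauss}
\Omega=(2\pi e)^2\,\frac{\ell_\perp^2\ell_1\ell_2}{u},\qquad
V(\vec v)=(2\pi e)^{3/2}\,\frac{\ell_\perp^2}{u}\sqrt{\ell_2^2\,|\vec v-\vec v_1|^2+\ell_1^2\,|\vec v-\vec v_2|^2}.
\end{equation}
For a stationary proton and an ultrarelativistic electron scattered through the angle $\theta_e$, this reduces to
\[
V\simeq(2\pi e)^{3/2}\,\ell_\perp^2\sqrt{\ell_e^2+4\ell_p^2\sin^2(\theta_e/2)}.
\]
The volume depends on the scattering angle. So even for fixed beams, no single choice of $V$ or $\Delta\Phi$ is correct for all cross sections.

\section{Mutual information and entanglement between observed particles}\label{mutual}

Divide the species into observed groups $A,B$ and an unobserved group $Y$. Select channels in which $Y$ has at least two particles. Suppose $A$ is always one particle of a given mass ($d_A=3$) or always has at least two particles ($d_A=4$), and likewise for $B$. An example is $e^-p\to e^-\pi^+\pi^-p$, with $A=e^-$ and $B=\pi^+$.

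The pair $AB$ is a cluster. Applying item (\ref{v}) three times gives the mutual information
\begin{equation}\label{MI}
I(A{:}B)=\SE(\rho_A)+\SE(\rho_B)-\SE(\rho_{AB})=(d_A+d_B-4)\log L+I_0+o(1).
\end{equation}
The constant $I_0$ is read from eqns. (\ref{S3}) and (\ref{S4}). For two single particles, the volumes enter as $\la\log[V(\vec v_A)V(\vec v_B)/\Omega]\ra$ and the growth is $2\log L$.

Now compare the entanglement of formation $E_F$ \cite{bennett}. This is the infimum of the average entanglement entropy over decompositions of $\rho_{AB}$ into pure states, where we allow continuous decompositions.

\medskip
\noindent\textit{As $L\to\infty$, $\limsup E_F(\rho_{AB})$ is at most a finite constant that depends on the amplitude and not on the packets.}

\proofit In each channel, choose two particles of $Y$ and let $Q$ be their total momentum. Let $\omega$ denote their direction $\hat n$ together with all other variables of $Y$, and let $P_\omega$ be the momentum of the rest of $Y$. Then $d\Pi_Y=\Phi_2(Q)\,d\omega\,d^4Q/(2\pi)^4$. Define
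\[
\Xi_L(a,b,\omega,q)=\sqrt{\Phi_2(Q)}\;G_L(k,q)\qquad\text{at}\qquad Q=P+q/L-P_a-P_b-P_\omega,
\]
with $\Xi_L=0$ below threshold. Here $k$ is the configuration fixed by $(a,b,\omega,Q)$. With the measure $d\Pi_A\,d\Pi_B\,d\omega\,d^4q/(2\pi)^4$, we have $\|\Xi_L\|=\|\psi\|$.

Plancherel's theorem in $Q$ decomposes $\rho_{AB}$ into pure states labeled by $\omega$ and $x$. Their unnormalized wave functions are
\[
\int\frac{d^4Q}{(2\pi)^4}\,e^{-iQ\cdot x}\sqrt{\Phi_2}\,\psi
=e^{i(P_a+P_b+P_\omega-P)\cdot x}\,L^{-2}\int\frac{d^4q}{(2\pi)^4}\,e^{-iq\cdot x/L}\,\Xi_L .
\]
The phase in front is a product of local unitaries, so it may be dropped. The reduced states of $A$ then average to $\varrho_L=\Tr_{B,\omega,q}|\Xi_L\ra\la\Xi_L|/\|\psi\|^2$, again by Plancherel's theorem. Concavity of the entropy gives $E_F\le\SE(\varrho_L)$.

At fixed $(b,\omega,q)$, the function $\Xi_L$ is H\"older in $a$, with exponent $\min(\theta/2,1/4)$ and constant $C(1+|q|)^{-N}$. This follows from eqns. (\ref{G1}) and (\ref{G2}) and the proof of item (\ref{i}). It also holds across threshold, where $\sqrt{\Phi_2}$ vanishes. Average over cubes of side $\delta$ in $a$, as in item (\ref{iii}). Their number does not depend on $L$, so $\varrho_L$ obeys a tail bound with $D=1$.

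By eqn. (\ref{G3}) and dominated convergence, $\Xi_L$ converges in norm to $g(q)$ times $\sqrt{\Phi_2}\,F$ evaluated at $K=P$. The factor $g$ drops out of the partial trace. Hence $\varrho_L$ converges in trace norm to a state $\varrho$ determined by the amplitude alone. This state obeys the same tail bound, so its entropy is finite. Item (\ref{iv}) gives $\SE(\varrho_L)\to\SE(\varrho)$.
\medskip

The proof suggests an interpretation. Every multiparticle group holds a record of the collision point, as the parties to a GHZ state all hold the same bit. The shared record produces the logarithm in eqn. (\ref{MI}). Since the unobserved particles hold it too, it gives only classical correlations between $A$ and $B$.

\section{Discussion}\label{discussion}

The momentum entropy of multiparticle production needs no regulator. Eqn. (\ref{total}) builds it from the cross sections of the classes, the space-time overlap of the beams, and the Schmidt spectrum of the amplitude at fixed four-momentum. The last of these contains phase information that cross sections lack. Eqn. (\ref{Z}) also gives the limiting entanglement spectrum of each single or cluster class. For example, its R\'enyi entropy of any real order $r>1$ is $d\log L+(1-r)^{-1}\log\mathbb E Z^{r-1}+o(1)$.

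The results have limits. Hypothesis (H) is assumed and has not been derived for hadronic amplitudes. Massless radiation and two-body channels lie outside the analysis. We give no rate for the $o(1)$ terms. For the entanglement of formation, we prove only an upper bound, and its exact limit remains open.

\appendix
\section{}\label{app}

We prove eqns. (\ref{psi})--(\ref{G3}). A real H\"older function on a subset of Euclidean space extends to the whole space with the same exponent and constant \cite{mcshane}. Apply this to the real and imaginary parts of $\mathcal M$ in each channel. The extension is bounded on our compact set, and its choice does not affect $\psi$.

Write the incoming momenta as $\vec p_j^{\,\prime}=\vec p_j+\vec\xi_j/L$, and let $e_L(\xi)=L(p_1'+p_2'-P)$. Insert the packets into
\[
\la k|\mathcal T|p_1',p_2'\ra=(2\pi)^4\delta^4(p_1'+p_2'-K)\,\mathcal M .
\]
The two packets give a factor $L^3$, their measures give $L^{-6}$, and the delta function gives $L^4$. Dividing by $\sqrt{\mathcal L}$ yields eqn. (\ref{psi}) with
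\begin{equation}\label{GL}
G_L(k,q)=\frac{n_L}{\sqrt{u\Lambda}}\int\frac{d^6\xi}{(2\pi)^2}\,\delta^4\big(e_L(\xi)-q\big)\,
\frac{\mathcal M(p_1',p_2';k)}{\sqrt{4E_1'E_2'}}\prod_{j=1}^2\phi_j(\vec\xi_j)\,\chi(\vec\xi_j/L).
\end{equation}
The normalization is $n_L=1+O(L^{-N})$. As $L\to\infty$,
\[
e_L(\xi)\to e_\infty(\xi)=(\vec v_1\cdot\vec\xi_1+\vec v_2\cdot\vec\xi_2,\ \vec\xi_1+\vec\xi_2).
\]
Inserting the Fourier integrals for $f_1,f_2$ in eqn. (\ref{fg}) gives
\begin{equation}\label{ginf}
\sqrt\Lambda\,g(q)=\int\frac{d^6\xi}{(2\pi)^2}\,\delta^4\big(e_\infty(\xi)-q\big)\,\phi_1(\vec\xi_1)\,\phi_2(\vec\xi_2).
\end{equation}

Let $\perp$ denote the components transverse to the beams. The map $(\vec p_1^{\,\prime},\vec p_2^{\,\prime})\mapsto(\vec p_{1\perp}^{\,\prime},\,p_1'+p_2')$ has Jacobian $u\ne0$ at the central momenta. It is therefore a smooth bi-Lipschitz change of variables near the support of the cutoffs. In the scaled variable $z=(\vec\xi_{1\perp},e_L(\xi))$, its inverse $\xi_L(z)$ obeys
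\[
C^{-1}|z|\le|\xi_L(z)|\le C|z|,\qquad|\partial\xi_L|\le C,\qquad|\xi_L(z)-\xi_\infty(z)|\le C|z|^2/L .
\]
The Jacobian of $\xi_L$ is $1/u+O(|z|/L)$ and has a bounded gradient. Doing the delta function in eqn. (\ref{GL}) leaves
\[
G_L(k,q)=\int d^2\xi_{1\perp}\,W_L(z)\,\mathcal M(p_1',p_2';k),\qquad z=(\vec\xi_{1\perp},q).
\]
The cutoffs allow $W_L$ to be extended smoothly by zero. Since the $\phi_j$ are Schwartz functions,
\[
|W_L|+|\nabla W_L|\le C(1+|z|)^{-N},\qquad|W_L-W_\infty|\le CL^{-1}(1+|z|)^{-N}.
\]
The second bound follows from the mean value theorem when $|z|/L$ is below a small constant. Otherwise it follows from the decay of each term separately.

Integrating the first bound over $\vec\xi_{1\perp}$ and using (H) gives eqns. (\ref{G1}) and (\ref{G2}). Replacing $p_j'$ by $p_j$ changes $\mathcal M$ by at most $C(|z|/L)^\theta$. This, the second bound and eqn. (\ref{ginf}) give eqn. (\ref{G3}).

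\end{document}
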